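\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\z}{\mathbf z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Explosion of the critical Brownian frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Brownian frog model, sleeping particles sit at the points of a Poisson process in $\R^d$, and a whole cluster of overlapping balls of radius $r$ wakes when an active Brownian particle touches it. Beckman, Dinan, Durrett, Huo and Junge proved linear growth for $r$ below the percolation threshold and asked what happens at the threshold. We show that the answer depends on the dimension. In all sufficiently high dimensions the process explodes: infinitely many particles wake by a finite time, although every cluster is finite. We also prove the result that takes the place of the shape theorem. After the explosion time $\zeta$, the awake particles follow a spatially stationary process that comes down from infinity. Their density at time $t$ is a deterministic function of $t-\zeta$, and it is positive as soon as $t>\zeta$. In the plane there is no explosion, and growth is at most doubly exponential. Under standard hypotheses on critical percolation, explosion occurs exactly when $d>6$.
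\end{abstract}

\section{Introduction}

Put a sleeping frog at each point of a unit intensity Poisson process in $\R^d$, and give each frog a lily pad, which is a ball of radius $r$. Overlapping pads form clusters. One awake frog is released at the origin. Awake frogs move as independent Brownian motions, and when one of them touches a pad, every frog of that cluster wakes. This is the \emph{Brownian frog model} of Beckman, Dinan, Durrett, Huo and Junge \cite{BDDHJ}. It is a continuum version of the frog model on $\Z^d$, whose shape theorem is due to Alves, Machado and Popov \cite{AMP} and to Ram\'irez and Sidoravicius \cite{RS}.

Let $r_d$ be the critical radius for percolation of the pads. For $r<r_d$ the awakened sites fill a ball that grows linearly \cite{BDDHJ}. For $r>r_d$ the first frog soon wakes an infinite cluster. The main question left open in \cite{BDDHJ} is how the process expands when $r=r_d$.

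The closest earlier work is that of Junge \cite{Junge}, who moved the question to graphs, with critical bond percolation clusters in place of the pads. He proved explosion in finite time on regular trees, and on $\Z^2$ with four frogs per site. On $\Z^d$ he proved superlinear growth. A related aggregation model on $\Z^2$ also explodes at criticality \cite{PWZ}. Junge's proof on $\Z^2$ uses the criterion of Damron, Lam and Wang \cite{DLW} for critical first passage percolation. He pointed out that the corresponding criterion on trees, which comes from work of Bramson \cite{Bramson}, is less demanding.

Brownian frogs fall in the gap between these two criteria. To reach a new cluster a frog has to travel a distance of at least $r$, and it does so in a short time $t$ with probability about $e^{-r^2/2t}$. The fastest of $n^c$ frogs therefore needs time of order $1/\log n$. If the process has reached scale $n_k$ after $k$ changes of cluster, the time to reach infinity should behave like $\sum_k 1/\log n_k$. In the plane a change of cluster multiplies the scale by about a constant, and the series diverges. In high dimensions a ball is crossed by very many clusters \cite{Aiz}, one can hope to pass from $n$ to $n^{1+\delta}$, and the series converges.

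We prove that this picture is correct for $d=2$ and for all large $d$. In high dimensions we also describe the process after it explodes. In the remaining dimensions our results are conditional on unproved estimates for critical percolation. We do not prove a matching lower bound on the growth in the plane.

\subsection*{Formal description and theorem statements}

Throughout, $d\ge2$, $r=r_d$, and $\B(x,R)$ is the closed Euclidean ball. Let $\cP$ be a unit intensity Poisson process on $\R^d-\B(0,r)$. Let $(B^x)_{x\in\cP\cup\{0\}}$ be independent Brownian motions with $B^x_0=x$. Two points of $\cP$ are \emph{adjacent} if their pads overlap, that is, if $\|x-y\|\le 2r$. \emph{Paths} and \emph{clusters} refer to this graph.\footnote{This is the model described in the text of \cite{BDDHJ} and in \cite{Junge}. The recursion displayed in \cite{BDDHJ} joins centers at distance $r$ instead. The gap between the two radii matters in Section \ref{sec:low}.} For $x\in\cP\cup\{0\}$ and $y\in\cP$, put $t(x,y)=0$ if $x$ and $y$ are adjacent points of $\cP$, and otherwise put
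\[
t(x,y)=\inf\{t\ge0:\|B^x_t-y\|\le r\}.
\]
A \emph{route} is a finite sequence $x_0,\dots,x_k$, and its \emph{duration} is $\sum t(x_{i-1},x_i)$. A step between points that are not adjacent is a \emph{jump}. Let $T(x,y)$ be the infimum of the durations of routes from $x$ to $y$. The set of sites awake at time $t$, and the explosion time, are
\[
\xi_t=\{y\in\cP:T(0,y)\le t\},\qquad \zeta=\inf\{t:|\xi_t|=\infty\}.
\]
We also need the process started from infinity. Define
\[
\sigma(y)=\inf\{t: T(x,y)\le t\text{ for infinitely many }x\in\cP\},\qquad \cA_s=\{y\in\cP:\sigma(y)\le s\}.
\]

\begin{theorem}\label{thm:main}
There is $d_0$ such that for $d\ge d_0$ the following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item $0<\zeta<\infty$.
\item For all $t\ge0$ and $\ep>0$, we have $\cA_{t-\zeta}\subseteq\xi_t$, and the set $\xi_t-\cA_{t-\zeta+\ep}$ is finite.
\item For all $t\ge0$,
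\[
\lim_{n\to\infty}\frac{|\xi_t\cap\B(0,n)|}{|\cP\cap\B(0,n)|}=\theta(t-\zeta).
\]
Here $\theta$ is a deterministic distribution function with $\theta(s)=0$ for $s\le0$, $0<\theta(s)<1$ for $s>0$, and $\theta(s)\to1$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

So finitely many frogs are awake before time $\zeta$, and a positive fraction of all frogs is awake immediately afterward. Far from the origin, the process remembers its beginning only through the single number $\zeta$. In the plane the behavior is different, and it also differs from that of Junge's model on $\Z^2$.

\begin{theorem}\label{thm:plane}
Let $d=2$. Almost surely $\zeta=\infty$. There is a constant $C$ such that, almost surely, $\xi_t\subseteq\B(0,\exp(e^{Ct}))$ for all large $t$.
\end{theorem}

Each theorem uses a single estimate for critical percolation. To state them, take the Poisson process on all of $\R^d$. Let $\tau(x)$ be the probability that $0$ and $x$ lie in the same cluster when both are added to it, and write $\la x\ra=1+\|x\|$. Consider the following hypotheses.
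\begin{itemize}
\item[(H)] There are $c,C>0$ such that $c\la x\ra^{2-d}\le\tau(x)\le C\la x\ra^{2-d}$ for all $x$.
\item[(A)] There are $c>0$ and $\alpha\ge0$ such that for all large $n$, with probability at least $c$, no cluster has points both in $\B(0,n)$ and outside $\B(0,4n(\log n)^\alpha)$.
\end{itemize}

\begin{theorem}\label{thm:cond}
If $d\ge7$ and (H) holds, then $\zeta<\infty$ almost surely. If (A) holds, then $\zeta=\infty$ almost surely.
\end{theorem}

Dickson and Liu \cite{DL}, building on the lace expansion of \cite{HHLM}, proved that in all sufficiently high dimensions $\|x\|^{d-2}\tau(x)$ has a positive finite limit as $\|x\|\to\infty$. Since $\tau$ is bounded below on bounded sets, this gives (H). We prove Theorem \ref{thm:main} whenever (H) holds and $d\ge23$. Hypothesis (H) is expected for every $d>6$. Hypothesis (A) is expected with $\alpha=0$ for $d\le5$ (compare \cite{BCKS}), and logarithmic corrections should give it for $d=6$ with some $\alpha>0$. If these predictions are right, the model explodes if and only if $d>6$.

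\subsection*{Outline of Theorem \ref{thm:main}}

From now on we take $\cP$ to be Poisson on all of $\R^d$. The original model is this one conditioned on an event of positive probability, so almost sure statements carry over. For $\ep>0$ define
\[
O_\ep(x)=\{y\in\cP:T(x,y)<\ep\},\qquad I_\ep(y)=\{x\in\cP:T(x,y)<\ep\}.
\]
Let $q_\ep(R)$ be the supremum, over $\|x-y\|\ge10R$, of the probability that there is no route of duration less than $\ep$ from $\cP\cap\B(x,R)$ to $\cP\cap\B(y,R)$.

The proof has three steps. The first says that two large balls are joined almost instantly, however far apart they are.

\begin{proposition}\label{prop:balls}
Assume (H) and $d\ge7$. For every $\ep>0$, $q_\ep(R)\to0$ as $R\to\infty$.
\end{proposition}

We count routes that climb through clusters of scales $R,R^{1+\delta},R^{(1+\delta)^2},\dots$ and then descend through the same scales. We apply a weighted second moment method, in the manner of Lyons \cite{Lyons}. The main point is that two such routes pay a power of the scale for each cluster they share. The idea of joining distant sets by a chain of thin random sets goes back to work on uniform spanning forests \cite{BKPS}.

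\begin{proposition}\label{prop:exp}
Assume (H) and $d\ge23$. For every $\ep>0$, $q_\ep(R)\le e^{-R^3}$ for all large $R$.
\end{proposition}

The same computation shows that the routes overlap very little, and Talagrand's inequality turns this into an exponential bound. It matters that the exponent $3$ exceeds $2$. Within distance $n$ of the origin, fast routes can then be found between any two well separated balls of radius $o(\sqrt{\log n})$, and a frog crosses such a ball quickly with probability $n^{-o(1)}$. This lets us join \emph{prescribed} routes, including those responsible for the first explosion.

\begin{proposition}\label{prop:join}
Assume (H) and $d\ge23$. There is $K_1=K_1(d)$ such that for every $\ep>0$ the following holds almost surely for all large $n$. If $u,v\in\cP\cap\B(0,n)$ satisfy $O_\ep(u)\not\subseteq\B(u,\sqrt n)$ and $I_\ep(v)\not\subseteq\B(v,\sqrt n)$, then $T(u,v)\le K_1\ep$.
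\end{proposition}

We use the Mecke formula, the Harris--FKG inequality and the mixing of marked Poisson processes \cite{LP} without further reference. We also use the BK inequality \cite{vdB,MR}: the probability that several increasing events are witnessed by disjoint finite sets of Poisson points is at most the product of their probabilities. Under (H) all clusters are finite, since uniqueness of the infinite cluster \cite{MR} and FKG would otherwise give $\inf\tau>0$. Constants $c,C$ may change from line to line.

\subsection*{Organization of paper}
Section \ref{sec:profile} deduces Theorem \ref{thm:main} and the first half of Theorem \ref{thm:cond} from the three propositions. Section \ref{sec:balls} proves Propositions \ref{prop:balls} and \ref{prop:exp}, and Section \ref{sec:join} proves Proposition \ref{prop:join}. Section \ref{sec:low} treats low dimensions. The percolation estimates needed in Section \ref{sec:balls} are derived from (H) in the appendix.

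\section{Explosion and the limiting profile}\label{sec:profile}

Assume (H) and $d\ge7$. Let $\cF_s$ be generated by $\cP$ and the paths $(B^x_t)_{t\le s}$ for $x\in\cP$. The sets $O_s(x)$ and $I_s(x)$, $x\in\cP$, are $\cF_s$-measurable. We begin by bounding the length of a step.

\begin{lemma}\label{lem:move}
Let $K^2=4d(d+2)$ and $s>0$. With probability $1-O(n^{-2})$, every path $(B^x_t)_{t\le s}$ with $x\in\cP$ that meets $\B(0,3n)$ stays within distance $K\sqrt{s\log n}$ of $x$.
\end{lemma}

\begin{proof}
Let $M$ be the maximal displacement of a Brownian motion up to time $s$, so that $\P[M>\lambda]\le2de^{-\lambda^2/2ds}$. The expected number of exceptional frogs is at most
$C\,\E[(3n+M)^d;\,M>K\sqrt{s\log n}]$.
By Cauchy--Schwarz this is $O(n^{d-K^2/4d})$.
\end{proof}

By Borel--Cantelli, almost surely, for each $s$ and all large $n$,
\begin{equation}\label{eq:steps}
\text{steps in $\cP$ of duration at most $s$ with an endpoint in $\B(0,2n)$ have length at most $\log n$.}
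\end{equation}
In particular, only finitely many steps of duration at most $s$ begin or end at a given point. We call this \emph{local finiteness}. Since clusters are finite and jumps between points of $\cP$ take positive time, it implies that $\zeta>0$ and that $\sigma(y)>0$ for all $y$.

\begin{lemma}\label{lem:both}
For every $\ep>0$ there is almost surely a point $u\in\cP$ for which both $O_\ep(u)$ and $I_\ep(u)$ are infinite.
\end{lemma}

\begin{proof}
Choose $R$ with $q_\ep(R)\le1/2$, and take a sequence $y_k\to\infty$. With probability at least $1/2$, for infinitely many $k$ there is a route of duration less than $\ep$ from $\B(0,R)$ to $\B(y_k,R)$. On this event $O_\ep(u)$ is infinite for one of the finitely many $u\in\cP\cap\B(0,R)$. In the same way, with probability at least $1/2$ some point of $\B(0,R)$ has $I_\ep$ infinite.

Consider also the event that, in a fixed grid of cubes of diameter $r$, every cube meeting $\B(0,R)$ contains a point of $\cP$. It forces all points of $\B(0,R)$ into one cluster. The three events are increasing, so they occur together with positive probability. Ergodicity completes the proof.
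\end{proof}

\begin{proof}[Proof of the first half of Theorem \ref{thm:cond}, and of Theorem \ref{thm:main}(i)]
Let $f(x)$ indicate that $\B(x,r)$ contains a point $u\in\cP$ with $O_1(u)$ infinite. The field $f$ is stationary, mixing and independent of $B^0$. Its mean $p$ is positive by Lemma \ref{lem:both}. Hence $n^{-1}\sum_{k\le n}f(B^0_k)\to p$ in $L^2$. So the first frog almost surely touches the pad of such a point $u$, and $\zeta<\infty$.
\end{proof}

\begin{lemma}\label{lem:tail}
Almost surely the following hold for all $\ep>0$ and $v\in\cP$. We have $\sigma(v)<\infty$. There is $u'\in\cP$ with $O_\ep(u')$ infinite and $T(0,u')\le\zeta+\ep$. There is $v'\in\cP$ with $I_\ep(v')$ infinite and $T(v',v)\le\sigma(v)+\ep$.
\end{lemma}

\begin{proof}
The set of $b$ with $I_1(b)$ infinite is $\cF_1$-measurable. It has positive density, by Lemma \ref{lem:both} and the ergodic theorem. Given $\cF_1$, the frogs from these points hit $\B(v,r)$ after time $1$ independently. By Lemma \ref{lem:move}, all but finitely many do so with probability at least $c\|b\|^{2-d}$. These probabilities have infinite sum, so one of the frogs hits, and $\sigma(v)<\infty$.

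The set $F=\xi_{\zeta-\ep/2}\cup\{0\}$ is finite. Infinitely many $y\notin F$ are reached from $0$ by a route of duration less than $\zeta+\ep/2$. Let $u'$ be the first point of such a route outside $F$. Then $\zeta-\ep/2<T(0,u')<\zeta+\ep/2$ and $T(u',y)<\ep$. By local finiteness there are finitely many possibilities for $u'$, so one of them serves for infinitely many $y$. To find $v'$, read routes backward and take $F=\{x:T(x,v)\le\sigma(v)-\ep/2\}\cup\{v\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Now let $d\ge23$, and let $\ep>0$ be rational. Take $u'$ and $v'$ from Lemma \ref{lem:tail}. They satisfy the hypotheses of Proposition \ref{prop:join} for all large $n$, so $T(u',v')\le K_1\ep$. Letting $\ep\to0$ gives
\[
T(0,v)\le\zeta+\sigma(v)\qquad\text{for all }v\in\cP.
\]
This is the inclusion $\cA_{t-\zeta}\subseteq\xi_t$.

For the other assertion, fix $t$ and a point $u$ as in Lemma \ref{lem:both}. Let $v\in\xi_t$ with $\|v\|$ large, and put $n=\lceil2\|v\|\rceil$. Take a route from $0$ to $v$ of duration less than $T(0,v)+\ep$, and keep the part after its last visit to the complement of $\B(v,\|v\|/2)$. The first frog stays in a bounded set up to time $t+\ep$. So by \eqref{eq:steps}, this part starts at distance at least $\|v\|/2-\log n$ from $v$, and its steps have length at most $\log n$.

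Cut this part greedily into maximal pieces of duration less than $\ep$, with single steps between consecutive pieces. There are at most $t/\ep+2$ pieces. So the ends of one piece are more than $\sqrt n$ apart. Let $b$ be its last point. Then $I_\ep(b)\not\subseteq\B(b,\sqrt n)$, and Proposition \ref{prop:join} gives $T(u,b)\le K_1\ep$.

Since $\|b\|\ge\|v\|/2$ and $\xi_{\zeta-\ep}$ is finite, we have $T(0,b)>\zeta-\ep$. Therefore $T(b,v)\le T(0,v)-\zeta+2\ep$, and
\[
\sigma(v)\le\sigma(u)+T(u,b)+T(b,v)\le t-\zeta+(K_1+3)\ep.
\]
This holds for all but finitely many $v\in\xi_t$, and $\ep$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\theta(s)$ be the intensity of the stationary point process $\cA_s$. This is the distribution function of $\sigma$ at a typical point. Apply the ergodic theorem at every rational $s$ and at every jump of $\theta$. By monotonicity, $\cA_s$ almost surely has density $\theta(s)$ for all $s$ at once. Part (ii) and right continuity show that $\xi_t$ has density $\theta(t-\zeta)$.

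Since $0<\sigma<\infty$, we have $\theta(0)=0$ and $\theta(\infty)=1$. Lemma \ref{lem:both} gives $\theta(s)>0$ for $s>0$. Finally, for a typical point $y$, the number of $x\ne y$ with $t(x,y)\le s+1$ is Poisson with finite mean. With positive probability it is zero, so $\theta(s)<1$.
\end{proof}

\section{Fast passage between distant balls}\label{sec:balls}

Assume (H) and $d\ge7$. Let $a=r/(2\sqrt d)$ and $Q_z=a(z+[0,1)^d)$ for $z\in\Z^d$. Points of $\cP$ in the same cube, or in touching cubes, are adjacent. We attach to each cube an independent sequence of Brownian motions, and use them as the displacements of its frogs in lexicographic order. The contents of different cubes are then independent.

Write $g(u,v)$ for the probability that some cluster has points in both $Q_u$ and $Q_v$. The next lemma is proved in the appendix. The constants in (b) and (c) may depend on $c_0$.

\begin{lemma}\label{lem:perc}
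Let $c_0>0$.
\begin{enumerate}[label=(\alph*)]
\item $c\la u-v\ra^{2-d}\le g(u,v)\le C\la u-v\ra^{2-d}$.
\item Let $p_1,\dots,p_4\in\Z^d$ and $s_1,s_2,s_3\ge1$ satisfy $\la p_i-p_j\ra\ge c_0\max_{i\le l<j}s_l$ for all $i<j$. The probability that one cluster has points in all four cubes $Q_{p_i}$ is at most
\[
C(s_1s_2s_3)^{4-d}(\max_l s_l)^{-2}.
\]
\item Let $u_j,v_j\in\Z^d$ and $\ell_j\ge c_0\la u_j-v_j\ra$ for $1\le j\le n$. Let $d_{ij}$ be the distance between $\{u_i,v_i\}$ and $\{u_j,v_j\}$. Let $E$ be the event that there are $n$ distinct clusters, the $j$th of which contains a path from $Q_{u_j}$ to $Q_{v_j}$ meeting at most $\ell_j^3$ cubes. Then
\[
\P[E]\ge\Bigl(1-C\sum_j\ell_j^{-1}-C\sum_{i<j}(1+d_{ij})^{-1}\Bigr)\prod_jg(u_j,v_j).
\]
\end{enumerate}
\end{lemma}

\subsection{The routes}

Fix $x,y$ with $\|x-y\|\ge10R$. All estimates in this section are uniform in $x$ and $y$, and $R$ is assumed large. Put
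\[
\delta=\frac1{20d},\qquad R_0=\frac R{12a},\qquad N=\frac{\|x-y\|}a,\qquad S_i=R_0^{(1+\delta)^i}.
\]
Let $k$ be the largest index with $S_k\le N/100$. We place $2k+3$ balls with centers on the segment from $x/a$ to $y/a$. For each $0\le i\le k$ and each end of the segment, place a ball of radius $S_i$ centered at distance $10S_i$ from that end. Place one more ball, of radius $N/100$, at the midpoint.

Put $n=2k+2$. Let $D_0,\dots,D_n$ be the sets of lattice points in these balls, in order from $x/a$, and let $R_0,\dots,R_n$ be their radii. The radii first increase and then decrease. Define
\[
\ell_j=\max(R_{j-1},R_j),\qquad m_{ij}=\max(\ell_i,\ell_j),\qquad R_{i,j}=\max_{i\le l\le j}R_l.
\]
The construction has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item Both $R_{j-1}$ and $R_j$ are at least $\ell_j^{1-\delta}$.
\item For $i<j$, a point within $R_i$ of $D_i$ and a point within $R_j$ of $D_j$ are at distance comparable to $R_{i,j}$.
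\item For $1\le i<j$, we have $R_{i,j-1}\ge m_{ij}^{1-\delta}$ and $R_{i,j-1}\ge\min(\ell_i,\ell_j)$.
\item For each $s>0$, $\sum_{i,j}m_{ij}^{-s}\le C_sR_0^{-s}$. Also $\sum_j(\log R_j)^{-1/4}\le C(\log R_0)^{-1/4}$.
\end{enumerate}
For the second inequality in (G3), note that either $\ell_i=R_i$, or the radii decrease from $R_{i-1}$ on and $\ell_j=R_{j-1}$. For (G4), use $m_{ij}\ge\sqrt{\ell_i\ell_j}$ and the growth of the $S_i$.

Set $w_0=0$. For $1\le j<n$ set
\[
h_j=(\log R_j)^{-1/4},\qquad w_j=\lceil(\log R_j)^{1/4}\rceil e_1.
\]
A standard Brownian motion lies in $Q_{w_j}$ at time $h_j$ with probability $p_j$, where
\begin{equation}\label{eq:pj}
p_j\ge\exp\bigl(-C(\log R_j)^{3/4}\bigr)\ge R_j^{-\delta}.
\end{equation}

A \emph{skeleton} is a sequence $\z=(z_0,\dots,z_n)\in D_0\times\dots\times D_n$. We call $z_j$ its $j$th \emph{junction}. For $1\le j\le n$, its $j$th \emph{link} is the pair $u_j=z_{j-1}+w_{j-1}$, $v_j=z_j$. The skeleton \emph{succeeds} if
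\begin{itemize}
\item the event $E$ of Lemma \ref{lem:perc}(c) occurs for these links and lengths $\ell_j$, and
\item for $1\le j<n$, the first Brownian displacement attached to $Q_{z_j}$ lies in $Q_{w_j}$ at time $h_j$.
\end{itemize}
The second condition is independent of the first and has probability $\prod p_j$. It puts a frog from $Q_{v_j}$ within distance $r$ of every point of $Q_{u_{j+1}}$ at time $h_j$. So a successful skeleton gives a route from $\B(x,R)$ to $\B(y,R)$ of duration at most $\sum h_j$. By (G4) this is less than $\ep$ for large $R$.

Define a weighted count of successful skeletons by
\[
Z=\sum_{\z}\mu(\z)\,\mathbf 1\{\z\text{ succeeds}\},\qquad
\mu(\z)^{-1}=\prod_{j=0}^n|D_j|\prod_{j=1}^ng(u_j,v_j)\prod_{j=1}^{n-1}p_j.
\]
In Lemma \ref{lem:perc}(c) we have $d_{j,j+1}=\|w_j\|$, and $d_{ij}\ge cR_{i,j-1}$ for $j\ge i+2$. Hence (G3) and (G4) give
\begin{equation}\label{eq:first}
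\E Z\ge1-o(1)\qquad\text{as }R\to\infty.
\end{equation}

\subsection{The cost of sharing clusters}

Suppose $\z$ and $\z'$ both succeed. Their \emph{pattern} is the set $\pi$ of pairs $(i,j)$ such that the $i$th cluster of $\z$ is the $j$th cluster of $\z'$. The clusters of a single skeleton are distinct, so $\pi$ is a partial matching. Let
\[
\Phi(\pi)=\sum_{\z,\z'}\mu(\z)\mu(\z')\,\P[\z\text{ and }\z'\text{ succeed with pattern }\pi].
\]
Then $\E Z^2=\sum_\pi\Phi(\pi)$.

\begin{lemma}\label{lem:share}
For large $R$ and every $\pi$, including the empty one,
\begin{equation}\label{eq:share}
\Phi(\pi)\le\prod_{(i,j)\in\pi}m_{ij}^{-2/3}.
\end{equation}
If $d\ge23$, then for each $(i_0,j_0)\in\pi$,
\begin{equation}\label{eq:share2}
\Phi(\pi)\le m_{i_0j_0}^{-8}\prod_{(i,j)\in\pi}m_{ij}^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_{ij}$ be the probability that one cluster meets the four cubes at $u_i,v_i,u'_j,v'_j$, divided by $g(u_i,v_i)g(u'_j,v'_j)$. Distinct clusters are disjoint, so the BK inequality applies to the connections in the pattern.

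The conditions on displacements for $\z$ and $\z'$ are independent, except that they coincide at each $l$ with $z_l=z'_l$. If $z_l=z'_l$ with $1\le l<n$, then $\pi$ contains both $(l,l)$ and $(l+1,l+1)$. Call $l$ \emph{interior} when $\pi$ contains these two pairs. We obtain
\begin{equation}\label{eq:BK}
\Phi(\pi)\le\Bigl(\prod_{l\text{ interior}}p_l^{-1}\Bigr)\,\mathrm{Av}\prod_{(i,j)\in\pi}\rho_{ij},
\end{equation}
where $\mathrm{Av}$ is the average over independent uniform $z_l,z'_l\in D_l$, $0\le l\le n$.

Write $X_l$ for any factor of the form $\la z_l-z'_l+w\ra^{4-d}$ with $w\in\{0,\pm w_l\}$. We apply Lemma \ref{lem:perc}(b) in three cases, checking its hypothesis by (G2).
\begin{itemize}
\item If $j=i$, list the points as $u_i,u'_i,v_i,v'_i$ and take $s=(\la u_i-u'_i\ra,\ell_i,\la v_i-v'_i\ra)$.
\item If $j=i+1$, list them as $u_i,v_i,u'_j,v'_j$ and take $s=(\ell_i,\la v_i-u'_j\ra,\ell_j)$.
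\item If $j\ge i+2$, use the same order and take $s=(\ell_i,R_{i,j-1},\ell_j)$.
\end{itemize}
Dividing by $g(u_i,v_i)g(u'_j,v'_j)\ge c(\ell_i\ell_j)^{2-d}$ and using $\min(\ell_i,\ell_j)\le R_{i,j-1}$, we get
\begin{equation}\label{eq:rho}
\rho_{ii}\le C\ell_i^{d-2}X_{i-1}X_i,\qquad
\rho_{i,i+1}\le CR_i^2X_i,\qquad
\rho_{ij}\le CR_{i,j-1}^{6-d}\quad(j\ge i+2).
\end{equation}
The cases $j<i$ are symmetric. Since $8-2d\le1-d$, summing over a ball gives
\begin{equation}\label{eq:av}
\mathrm{Av}\,X_l\le CR_l^{4-d},\qquad \mathrm{Av}\,X_l^2\le CR_l^{1-d}.
\end{equation}
By Cauchy--Schwarz, the second bound also holds for a product of two different factors $X_l$.

Split $\pi$ into blocks of three kinds:
\begin{enumerate}[label=(\arabic*)]
\item maximal runs $(b,b),(b+1,b+1),\dots,(e,e)$;
\item nonempty sets of the form $\pi\cap\{(l,l+1),(l+1,l)\}$;
\item single pairs $(i,j)$ with $|i-j|\ge2$.
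\end{enumerate}
Because $\pi$ is a matching, the factors $X_l$ in \eqref{eq:rho} that come from different blocks have different indices $l$. So after inserting \eqref{eq:rho}, the right side of \eqref{eq:BK} is a product over blocks.

In a run, each interior junction contributes at most $CR_l^{-(d-1-\delta)}$, by \eqref{eq:pj} and \eqref{eq:av}. We divide this factor equally between the two links at that junction. Each of the two end junctions contributes
\[
CR_l^{4-d}=CR_l^{-(d-1)/2}R_l^{-(d-7)/2}.
\]
We give the first power to the adjoining link of the run and keep the second. By (G1), link $l$ now carries at most
\[
C\ell_l^{\,d-2-(1-\delta)(d-1-\delta)}\le C\ell_l^{-1+d\delta}\le\ell_l^{-2/3}.
\]
So the run contributes at most
\begin{equation}\label{eq:run}
(R_{b-1}R_e)^{-(d-7)/2}\prod_{l=b}^e\ell_l^{-2/3}.
\end{equation}

A block of the second kind contributes at most $CR_l^{6-d}$ if it has one pair, and at most $CR_l^{5-d}$ if it has two. A block of the third kind with $i<j$ contributes at most $CR_{i,j-1}^{6-d}$. By (G3), in each of these cases the contribution is at most
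\begin{equation}\label{eq:off}
m^{-(1-\delta)(d-7)}\prod_{(i,j)\text{ in the block}}m_{ij}^{-2/3},
\end{equation}
where $m$ is the common value of $m_{ij}$ on the block. This proves \eqref{eq:share}.

Now let $d\ge23$. If $(i_0,j_0)$ is not in a run, then \eqref{eq:off} gives \eqref{eq:share2}. Suppose it is in a run, and put $\ell=\ell_{i_0}$. Since $(1-\delta)^{50}\ge1/2$, (G1) shows that $R_l\ge\ell^{1/2}$ whenever $|l-i_0|\le48$. If the run has fewer than $48$ links, the first factor in \eqref{eq:run} is at most $\ell^{-(d-7)/2}\le\ell^{-8}$. Otherwise take $48$ consecutive links of the run that include $i_0$. Removing a factor $\ell_l^{-1/3}$ from each of them yields $\ell^{-48/6}=\ell^{-8}$. In both cases \eqref{eq:share2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balls}]
By \eqref{eq:share} and (G4),
\[
\E Z^2\le\prod_{i,j}\bigl(1+m_{ij}^{-2/3}\bigr)\le1+o(1).
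\]
With \eqref{eq:first} this gives $\E(Z-1)^2\to0$. When $Z>0$ the required route exists.
\end{proof}

\subsection{Large deviations}

We use Talagrand's inequality \cite[Theorem 4.1.1]{Tal}. For a point $\omega$ and an event $A$ in a finite product of probability spaces, let
\[
d_T(\omega,A)=\sup_{\|\beta\|_2\le1}\ \inf_{\omega'\in A}\sum_z\beta_z\mathbf 1\{\omega_z\ne\omega'_z\}.
\]
Then $\P[A]\,\P[d_T(\cdot,A)\ge s]\le e^{-s^2/4}$ for all $s\ge0$.

\begin{proof}[Proof of Proposition \ref{prop:exp}]
For each successful skeleton, choose the $n$ paths required by the event $E$, and let $W(\z)$ be the set of cubes they meet. Any configuration with the same contents in these cubes also contains a route of duration less than $\ep$ from $\B(x,R)$ to $\B(y,R)$. With sums running over successful skeletons, put
\[
Y=\sum_{\z,\z'}\mu(\z)\mu(\z')\,|W(\z)\cap W(\z')|.
\]
A cube meets at most one cluster, so $|W(\z)\cap W(\z')|\le\sum_{(i,j)\in\pi}m_{ij}^3$ when the pattern is $\pi$. By \eqref{eq:share2} and (G4),
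\[
\E Y\le\sum_{i,j}m_{ij}^{-5}\ \prod_{i,j}\bigl(1+m_{ij}^{-1/3}\bigr)\le CR_0^{-5}.
\]
For large $R$ we can therefore choose a finite set $\Lambda$ of cubes such that, with probability at least $1/2$,
\begin{equation}\label{eq:good}
Z\ge1/2,\qquad Y\le R_0^{-4},\qquad W(\z)\subseteq\Lambda\text{ for all successful }\z.
\end{equation}

Let $A$ be the event that no route of duration less than $\ep$ from $\B(x,R)$ to $\B(y,R)$ uses only points in cubes of $\Lambda$. Suppose $\omega$ satisfies \eqref{eq:good}, and put
\[
\beta_z=Z^{-1}\sum_{\z}\mu(\z)\mathbf 1\{Q_z\in W(\z)\}.
\]
Then $\|\beta\|_2^2=Y/Z^2\le4R_0^{-4}$. Any $\omega'\in A$ differs from $\omega$ in at least one cube of every $W(\z)$, so $\sum_z\beta_z\mathbf 1\{\omega_z\ne\omega'_z\}\ge1$. Thus $d_T(\omega,A)\ge R_0^2/2$. Talagrand's inequality gives $\P[A]\le2e^{-R_0^4/16}$, which is at most $e^{-R^3}$ for large $R$.
\end{proof}

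\section{Joining two long routes}\label{sec:join}

Routes of duration less than $\ep$ are determined by $\cF_\ep$. We use the motion of the frogs after time $\ep$ to attach such routes to one another.

\begin{proof}[Proof of Proposition \ref{prop:join}]
Let $K$ be as in Lemma \ref{lem:move}, and put $\lambda=K\sqrt{\ep\log n}$ and $R=(\log n)^{2/5}$. Let $\mathcal G_n\in\cF_\ep$ be the event that all of the following hold.
\begin{enumerate}[label=(\alph*)]
\item $|\cP\cap\B(0,n)|\le n^{d+1}$.
\item Every path $(B^x_t)_{t\le\ep}$ with $x\in\cP$ that meets $\B(0,3n)$ stays within $\lambda$ of $x$.
\item For all $x,y\in\Z^d\cap\B(0,3n)$ with $\|x-y\|\ge10R$, there is a route of duration less than $\ep$ from $\cP\cap\B(x,R)$ to $\cP\cap\B(y,R)$.
\end{enumerate}
By Proposition \ref{prop:exp}, (c) fails with probability at most $Cn^{2d}\exp(-(\log n)^{6/5})$. With Lemma \ref{lem:move}, this shows that $\sum_n\P[\mathcal G_n^c]<\infty$.

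Condition on $\cF_\ep$, assume $\mathcal G_n$, and let $u,v$ be as in the proposition. Some route of duration less than $\ep$ starts at $u$ and leaves $\B(u,\sqrt n)$. All its points are in $O_\ep(u)$, and by (b) its steps have length at most $\lambda+2r$ until it leaves. So $O_\ep(u)\cap\B(u,\sqrt n)$ contains at least $n^{3/8}/4$ points at mutual distances greater than $2n^{1/8}$. Reading a route backward gives the same conclusion for $I_\ep(v)\cap\B(v,\sqrt n)$.

Put $m=\lfloor n^{1/4}\rfloor$. We can now choose $a_1,\dots,a_m\in O_\ep(u)$ and $b_1,\dots,b_m\in I_\ep(v)$ in $\B(0,2n)$, with all $2m$ points at mutual distances at least $n^{1/8}$. By (c) there are $a'_i,b'_i\in\cP$, within $R+\sqrt d$ of $a_i$ and $b_i$ respectively, with $T(a'_i,b'_i)<\ep$. All these choices can be made $\cF_\ep$-measurably.

Let $s=40K^2\ep$. Call $i$ \emph{good} if at time $\ep+s$ the path $B^{a_i}$ is in $\B(a'_i,r)$ and the path $B^{b'_i}$ is in $\B(b_i,r)$. By (b), and because $R=o(\lambda)$, each of these paths is at time $\ep$ within $2\lambda$ of every point of its target ball. So each arrives with conditional probability at least
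\[
c\,e^{-(2\lambda)^2/2s}=c\,n^{-1/20}.
\]
The $2m$ frogs involved are distinct, so their motions after time $\ep$ are conditionally independent. The probability that no $i$ is good is at most
\[
(1-cn^{-1/10})^m\le\exp(-cn^{3/20}).
\]
If $i$ is good, then passing through $u,a_i,a'_i,b'_i,b_i,v$ shows that $T(u,v)\le5\ep+2s$. Take $K_1=5+80K^2$. By (a) there are at most $n^{2d+2}$ pairs $(u,v)$, so a union bound and Borel--Cantelli finish the proof.
\end{proof}

\section{Containment in low dimensions}\label{sec:low}

We show that each annulus not crossed by a cluster forces a jump, and that the durations of these jumps are not summable.

\begin{proof}[Proof of the second half of Theorem \ref{thm:cond}]
Assume (A). Fix a large $n_1$, and define $n'_k=4n_k(\log n_k)^\alpha$ and $n_{k+1}=2n'_k$. Let $H_k$ indicate that no path leads from $\B(0,n_k)$ to the complement of $\B(0,n'_k)$. This depends only on the points with norm in $[n_k-2r,n'_k+2r]$, so the $H_k$ are independent. Also $\E H_k\ge c$ and $ck\le\log n'_k\le Ck\log(k+1)$. The series $\sum(H_k-\E H_k)/\log n'_k$ has summable variances, so it converges almost surely. Hence
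\begin{equation}\label{eq:div}
\sum_{k\le m}\frac{H_k}{\log n'_k}\ge c\sum_{k\le m}\frac1{\log n'_k}-O(1)\longrightarrow\infty\qquad\text{almost surely.}
\end{equation}

A standard one-dimensional Brownian motion exceeds the line $a_0+b_0t$ with probability $e^{-2a_0b_0}$, for $a_0,b_0>0$. Applying this to each coordinate gives
\[
\P\bigl[\|B^x_t-x\|>r/2+bt\text{ for some }t\bigr]\le2d\,e^{-rb/d}.
\]
Take $b=K_2\log\|x\|$ with $K_2=d(d+1)/r$. The bound is then integrable over $\|x\|\ge2$. So there is almost surely a finite set $F\subseteq\cP\cup\{0\}$, containing all its points in $\B(0,2)$, such that $\|B^x_t-x\|\le r/2+K_2t\log\|x\|$ for all $x\notin F$ and all $t$. A jump from $x\notin F$ to $y$ has $\|x-y\|>2r$, and therefore
\begin{equation}\label{eq:jump}
t(x,y)\ge\frac{\|x-y\|-3r/2}{K_2\log\|x\|}\ge\frac{\|x-y\|}{4K_2\log\|x\|}.
\end{equation}
There is also a random $M<\infty$ such that $\|B^x_t\|\le M+t$ for all $x\in F$ and all $t$.

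Let $t\ge1$ and $z\in\xi_t-F$. Take a route from $0$ to $z$ of duration at most $2t$, and keep the part after its last point in $F$. This part starts in $\B(0,M_t)$, where $M_t=M+2t+2r$.

Consider an index $k$ with $H_k=1$, $n_k\ge M_t$ and $n'_k<\|z\|$. Follow the route from its last point in $\B(0,n_k)$ to its next point outside $\B(0,n'_k)$. This stretch is not a path, so it contains a jump from some $x$ to some $y$ with $\|x\|\le n'_k$ and $\|y\|>n_k$. Assign one such jump to $k$.

Suppose one jump is assigned to the indices $k_1<\dots<k_m$. Its length is at least $\max(2r,n_{k_m}-n'_{k_1})\ge mr$, and $\|x\|\le n'_{k_1}$. By \eqref{eq:jump} its duration is at least $\frac r{4K_2}\sum_i1/\log n'_{k_i}$. Summing over jumps gives
\begin{equation}\label{eq:lower}
2t\ge\frac r{4K_2}\sum_{k:\ n_k\ge M_t,\ n'_k<\|z\|}\frac{H_k}{\log n'_k}.
\end{equation}
By \eqref{eq:div} this bounds $\|z\|$. So $\xi_t$ is finite for every $t$.
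\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We use the box-crossing theorem for critical planar continuum percolation \cite[Theorem 1.1]{ATT}; see also \cite{Alex}. It states that, for each fixed aspect ratio, the probability that the union of the pads crosses a large rectangle is bounded away from $0$ and $1$.

A cluster with points in $\B(0,n)$ and outside $\B(0,4n)$ crosses, in the short direction, one of the four $n\times4n$ rectangles that cover $[-2n,2n]^2-[-n,n]^2$. By FKG, with probability at least $c$ none of the four is crossed. So (A) holds with $\alpha=0$, and $\zeta=\infty$.

In this case $n_k=8^{k-1}n_1$. From \eqref{eq:div} and \eqref{eq:lower}, every $z\in\xi_t$ with $\|z\|$ large satisfies
\[
c\log\log\|z\|\le t+C\log\log M_t+O(1),
\]
where $c$ and $C$ are deterministic and the last term does not depend on $t$ or $z$. The stated bound follows.
\end{proof}

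\appendix
\section{Connection estimates}

We prove Lemma \ref{lem:perc} using the tree-graph and triangle methods of Aizenman and Newman \cite{AN}. The spanning tree form of the bound in (b) is modeled on Hutchcroft's estimates for $k$-point functions \cite{Hut}. Finer results on the lattice appear in \cite{BH}.

Let $G(z)=\la z\ra^{2-d}$ on $\Z^d$. For $d\ge7$ we have the standard convolution bounds
\begin{equation}\label{eq:conv}
G*G(z)\le C\la z\ra^{4-d},\qquad G*G*G(z)\le C\la z\ra^{6-d}.
\end{equation}
Write $u\approx v$ if $Q_u$ and $Q_v$ are within distance $4r$, or if some path starts within $2r$ of $Q_u$ and ends within $2r$ of $Q_v$. The Mecke formula and (H) give $\P[u\approx v]\le CG(u-v)$. If a path has its endpoints in $Q_u$ and $Q_v$, then its interior points witness $u\approx v$. So the BK inequality applies to any family of paths with disjoint interiors.

\begin{proof}[Proof of Lemma \ref{lem:perc}(a)]
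The upper bound follows from the bound on $\P[u\approx v]$. For the lower bound we may assume that $au$ and $av$ are more than $2r$ apart, since the other case is clear. With probability $\tau(au-av)$, some cluster has points in both $\B(au,2r)$ and $\B(av,2r)$. With probability at least $c$, every cube meeting one of these two balls is occupied. When both events occur, $Q_u$ and $Q_v$ meet a common cluster. Now apply FKG and (H).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perc}(b)]
Let $V(p,q,b)=\sum_zG(p-z)G(q-z)G(b-z)$. We claim that
\begin{equation}\label{eq:star}
V(p,q,b)\le C\la p-q\ra^{4-d}\bigl(G(p-b)+G(q-b)\bigr).
\end{equation}
Let $m\le M$ be the distances from $b$ to $p$ and $q$, in increasing order. By \eqref{eq:conv}, the terms with $\|z-b\|\ge m/2$ sum to at most $C(1+m)^{2-d}\la p-q\ra^{4-d}$. The other terms sum to at most $C(1+m)^{4-d}(1+M)^{2-d}$. This obeys the same bound, because $M\ge m$ and $M\ge\|p-q\|/2$. The claim follows.

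Four points in one cluster are joined by a tree. The tree splits into five paths with disjoint interiors, some possibly trivial, that meet at two branch points. By BK, the probability in question is at most a constant times the sum, over the three pairings $\{p,q\},\{p',q'\}$ of $p_1,\dots,p_4$, of
\begin{equation}\label{eq:tree}
\sum_bV(p,q,b)\,G(b-p')\,G(b-q').
\end{equation}
We may assume $\|p-q\|\le\|p'-q'\|$. By \eqref{eq:star}, the sum \eqref{eq:tree} is at most
\[
C\la p-q\ra^{4-d}\sum_{o\in\{p,q\}}V(o,p',q').
\]
Let $f$ and $f'$ be the shortest and second shortest sides of the triangle $o,p',q'$. The function $V$ is symmetric, so applying \eqref{eq:star} to the pair joined by $f$ gives
\[
V(o,p',q')\le C\la f\ra^{4-d}\la f'\ra^{2-d}.
\]
Since $\|p-q\|\le\|p'-q'\|$, the length of $f'$ is comparable to the diameter of the four points. Thus $\la f'\ra\ge c\max_ls_l$.

The edges $pq$, $f$ and $f'$ form a spanning tree of the four points. Say that the edge $p_ip_j$ \emph{covers} $l$ if $i\le l<j$. Any $k$ of the indices $l\in\{1,2,3\}$ cut the list $p_1,\dots,p_4$ into $k+1$ parts, so at least $k$ tree edges cover one of them. By Hall's theorem, the three indices are covered by three distinct tree edges. Hence $\la p-q\ra\la f\ra\la f'\ra\ge c\,s_1s_2s_3$, which proves (b).
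\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perc}(c)]
Write $g_j=g(u_j,v_j)$. Let $E_j$ be the event that the first $j$ pairs of cubes are joined by $j$ distinct clusters, with no condition on path lengths.

Reveal the clusters that meet $Q_{u_1},\dots,Q_{u_{j-1}}$. They determine $E_{j-1}$. On $E_{j-1}$, let $U$ be the set of locations within distance $2r$ of these clusters. Given what has been revealed, $\cP-U$ has the law of $\cP'-U$, where $\cP'$ is an independent Poisson process. If $\cP'$ has a path from $Q_{u_j}$ to $Q_{v_j}$ with no point in $U$, then $E_j$ occurs.

If instead such a path has a point in $U$, split it at that point. That point is within $2r$ of a cube $Q_b$ that meets one of the revealed clusters. For a given $b$, BK bounds the probability of such a path by $CG(u_j-b)G(b-v_j)$. Again by BK,
\[
\P\bigl[E_{j-1}\text{ occurs and the $i$th cluster meets }Q_b\bigr]\le C\,V(u_i,v_i,b)\prod_{l<j,\ l\ne i}g_l.
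\]
Therefore
\begin{equation}\label{eq:rec}
\frac{\P[E_j]}{g_1\cdots g_j}\ge\frac{\P[E_{j-1}]}{g_1\cdots g_{j-1}}-\sum_{i<j}\frac C{g_ig_j}\sum_bV(u_i,v_i,b)\,G(u_j-b)\,G(b-v_j).
\end{equation}

One of $\|u-z\|$ and $\|z-v\|$ is at least $\|u-v\|/2$, so
\[
G(u-z)G(z-v)\le CG(u-v)\bigl(G(u-z)+G(z-v)\bigr).
\]
Apply this to the pair $u_i,v_i$ inside $V$ and to the pair $u_j,v_j$. By (a) and \eqref{eq:conv}, the $i$th error term in \eqref{eq:rec} is at most
\[
C\sum_{p\in\{u_i,v_i\}}\ \sum_{q\in\{u_j,v_j\}}G*G*G(p-q)\le C(1+d_{ij})^{-1}.
\]
Summing over $j$ gives
\[
\P[E_n]\ge\Bigl(1-C\sum_{i<j}(1+d_{ij})^{-1}\Bigr)\prod_jg_j.
\]

Finally, suppose $E_n$ occurs but every path from $Q_{u_j}$ to $Q_{v_j}$ meets more than $\ell_j^3$ cubes. Then for more than $\ell_j^3$ values of $b$, the events $u_j\approx b$ and $b\approx v_j$ occur disjointly from each other and from the other $n-1$ connections. By Markov's inequality, BK and \eqref{eq:conv}, this has probability at most
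\[
C\ell_j^{-3}\,G*G(u_j-v_j)\prod_{l\ne j}g_l\le C\ell_j^{-1}\prod_lg_l.
\]
Subtracting these terms from $\P[E_n]$ proves (c).
\end{proof}

\end{document}
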